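\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kP}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Uniform continuity for the PME]{The sharp Sobolev threshold for uniform continuity of the porous medium semiflow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35B30, 35B65, 35K65, 76S05}
\keywords{Porous medium equation; semiflow map; uniform continuity; Sobolev regularity; norm inflation.}

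\begin{document}

\begin{abstract}
We determine the Sobolev spaces $H^s(\T^d)$ in which the positive periodic solutions of the porous medium equation (PME) depend uniformly continuously on their initial data.
For every exponent $m>1$, every dimension $d$, and every positive time, this is the case if and only if
$s<\min\{\frac{2}{m-1},\frac12+\frac1{m-1}\}$.
Matioc had disproved uniform continuity for $m=2$, $d=1$, and $s>7/2$; for that equation the threshold is $3/2$.
The proof rests on a smoothing estimate of optimal order, valid at each fixed time and in all dimensions.
\end{abstract}

\maketitle

\section{Introduction and the main result}\label{Sec:1}

This paper deals with the PME
\begin{equation}\label{PME}
u_t=\dv(u^{m-1}\nabla u)=\tfrac1m\Delta u^m,\qquad\text{$x\in\T^d$ and $t>0$},
\end{equation}
where $m>1$, $d\geq1$, and $\T:=\R/(2\pi\Z)$, supplemented by
\begin{equation}\label{IC}
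u(0)=u_0.
\end{equation}
For $m=2$ and $d=1$ this is Boussinesq's groundwater model $u_t=(uu_x)_x$. Our general reference for the PME is \cite{Va07}.

We ask for which $s\in\R$ the solution at a given positive time is a uniformly continuous function of $u_0$ in $H^s(\T^d)$.
For hyperbolic models such as the Camassa-Holm and Euler equations, uniform continuity is known to fail \cite{HK09,HM10}.
The PME, on the other hand, is contractive in $L_1$ and in the quadratic Wasserstein distance \cite{OW05,Va07}; see \cite{HL26} for the other Wasserstein distances on $\R^d$.
Matioc \cite{Ma14} discovered that uniform continuity nevertheless fails on bounded sets of positive functions in $H^s(\T)$ when $m=2$ and $s>7/2$.
We know of no later work that lowers this exponent or treats other values of $m$.

A complete answer requires knowing how regular the solutions are at a fixed time, uniformly as they approach vacuum.
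In one dimension the pressure $u^{m-1}$ is Lipschitz continuous and semiconvex \cite{Ar69,AB79}, and for $m=2$ this bounds $u(t)$ in $H^s(\T)$ for $s<3/2$.
In higher dimensions the Lipschitz bound is false, because holes in the support can close with unbounded speed \cite{AG93}.
There, smoothness of the pressure up to the free boundary is known under geometric hypotheses such as flatness \cite{KKV18} or monotonicity in a cone of directions \cite{LWZ26}.
The Sobolev estimates of Gess \cite{Ge21} and of Gess, Sauer, and Tadmor \cite{GST20} need no such hypothesis, and they allow sign changes and source terms.
However, they are integrated in time, and they give $u$ fewer than $2/m$ spatial derivatives for integrable data.
We prove the optimal fixed-time estimate for positive solutions, and use it to answer the question for all $m$, $d$, and $s$.

To obtain this estimate we bound a weighted count of the balls of radius $r$ on which the equation is far from being uniformly parabolic.
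A compactness argument reduces the count to ancient solutions.
These have convex vacuum sets, and they depend on fewer variables when the vacuum set contains a line, so that we can argue by induction on the dimension.
At each scale only boundedly many balls escape the induction, and a H\"older estimate with an explicit exponent controls their contribution.
The scheme is modeled on Federer's dimension reduction \cite{Fe70} and on Caffarelli's use of convexity in the obstacle problem \cite{Ca77}.

To state the results, let $u(\cdot;u_0)$ be the smooth solution of \eqref{PME}-\eqref{IC} for
\[
u_0\in\V:=\{u\in C^\infty(\T^d)\,:\,\min u>0\},
\]
and set
\[
\alpha:=\frac1{m-1},\qquad s_*:=\min\Big\{2\alpha,\ \alpha+\frac12\Big\}.
\]

\begin{thm}[The threshold for uniform continuity]\label{MT}
Let $m>1$, $d\geq1$, $s\in\R$, and $t>0$. The mapping
\[
\V\ni u_0\mapsto u(t;u_0)\in\V
\]
is uniformly continuous for the norm of $H^s(\T^d)$ if and only if $s<s_*$. In detail, the following statements hold.
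\begin{itemize}
\item[(i)] If $s<s_*$, there are $C>0$ and $\vartheta\in(0,1)$ such that, for all $u_0,v_0\in\V$,
\begin{equation}\label{A0}
\|u(t;u_0)-u(t;v_0)\|_{H^s}\leq C\big(\|u_0-v_0\|_{H^s}^\vartheta+\|u_0-v_0\|_{H^s}\big).
\end{equation}
\item[(ii)] If $s\geq2\alpha$ and $R>0$, there are sequences $(u_n)_n$ and $(v_n)_n$ of smooth positive solutions with
\begin{equation}\label{A1}
\sup_{n,\ \tau\geq0}\big(\|u_n(\tau)\|_{H^s}+\|v_n(\tau)\|_{H^s}\big)\leq R,\qquad \|u_n(0)-v_n(0)\|_{H^s}\to0,
\end{equation}
and
\begin{equation}\label{A2}
\liminf_{n\to\infty}\inf_{\tau\in[\delta,T]}\|u_n(\tau)-v_n(\tau)\|_{H^s}>0\qquad\text{whenever $0<\delta\leq T$.}
\end{equation}
\item[(iii)] If $\alpha+1/2\leq s<2\alpha+1/2$, there is a sequence $(u_n)_n$ of smooth positive solutions with $\|u_n(0)\|_{H^s}\to0$ and
\begin{equation}\label{A3}
\lim_{n\to\infty}\inf_{\tau\in[\delta,T]}\|u_n(\tau)\|_{H^s}=\infty\qquad\text{whenever $0<\delta\leq T$.}
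\end{equation}
\end{itemize}
\end{thm}

Part (i) is deduced from the next result, in which $[u_0]$ is the mean value of $u_0$.

\begin{thm}[Smoothing at fixed times]\label{T:R}
Let $m>1$, $d\geq1$, and $s<s_*$. There are $C,c>0$, depending only on $m$, $d$, and $s$, such that
\begin{equation}\label{REG}
\|u(t;u_0)-[u_0]\|_{H^s}\leq Ct^{-\alpha}\exp\big(-c[u_0]^{m-1}t\big)\qquad\text{for all $u_0\in\V$, $t>0$.}
\end{equation}
\end{thm}

Two comments on the scope of these statements are in order.

\begin{rem}\label{R:1}
The set $\V$ is dense in the cone of non-negative elements of $H^s(\T^d)$. For $s<s_*$ the semiflow map therefore extends to the whole cone, and \eqref{A0} and \eqref{REG} remain true there.
The ranges in (ii) and (iii) cover $[s_*,\infty)$, so for $s\geq s_*$ uniform continuity fails on every ball centered at the origin.
We have $s_*=3/2$ for $m=2$. Moreover, $s_*\to\infty$ as $m\to1$, in agreement with the contractivity of the heat flow in every $H^s(\T^d)$.
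\end{rem}

\begin{rem}\label{R:2}
The exponent $\alpha+1/2$ comes from moving fronts and is the smaller one for $m<3$. The exponent $2\alpha$ comes from fast oscillations near vacuum and is the smaller one for $m>3$.
The estimate \eqref{REG} fails for $s\geq\alpha+1/2$ by (iii). It fails for $s>2\alpha$ because $n^{-2\alpha}u(t,nx)$ is a solution whenever $u$ is one.
We do not decide whether \eqref{REG} holds at $s=s_*$ when $m>3$, and we do not optimize $\vartheta$.
\end{rem}

\paragraph{\bf Notation}
The letters $C$ and $c$ stand for positive constants which may depend on $m$, $d$, and the parameters fixed in the statement at hand, but not on the solution.
We write $B_r(x)$ for open balls in $\R^d$, $B_r:=B_r(0)$, and we view functions on $\T^d$ as periodic functions on $\R^d$.
A set is \emph{$r$-separated} if any two of its points are at distance at least $r$.
With $\Delta_hw:=w(\cdot+h)-w$, Plancherel's identity gives, for $h_0>0$ and an integer $k>s>0$, the equivalence
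\begin{equation}\label{DIFF}
\|w\|_{H^s}^2\simeq\|w\|_{L_2}^2+\int_{|h|<h_0}\frac{\|\Delta_h^kw\|_{L_2}^2}{|h|^{d+2s}}\,dh.
\end{equation}
The Wasserstein distances between densities of equal mass on $\T^d$ are denoted by $W_1$ and $W_2$.

\paragraph{\bf Outline}
Section \ref{Sec:2} collects the classical facts that we use, and then establishes the H\"older estimate and the structure of ancient solutions.
Section \ref{Sec:3} contains the counting argument and the proof of Theorem \ref{T:R}.
Theorem \ref{MT} is proved in Section \ref{Sec:4}.

\section{Well-posedness and ancient solutions for \eqref{PME}}\label{Sec:2}

We begin with the global theory. For the following result see \cite{LSU68,Va07}, and \cite{OW05} for its last assertion.

\begin{thm}[Well-posedness and contractivity]\label{T:1}
For $u_0\in\V$, the problem \eqref{PME}-\eqref{IC} has a unique positive solution in $C^\infty([0,\infty)\times\T^d)$. It has constant mean value and satisfies $\min u_0\leq u\leq\max u_0$.
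The $L_1$-distance between two bounded non-negative weak solutions is non-increasing in time. So is the $W_2$-distance between two smooth positive solutions of equal mass.
\end{thm}

The function $p:=u^{m-1}$, so that $u=p^\alpha$, solves
\begin{equation}\label{PE}
p_t=p\Delta p+\alpha|\nabla p|^2.
\end{equation}
This equation is invariant under translations, rotations, and the scalings
\begin{equation}\label{SC}
p\mapsto\lambda^{-1}p(r^2t/\lambda,rx),\qquad\lambda,r>0.
\end{equation}
Since $w:=\Delta p$ satisfies $w_t\geq p\Delta w+2(1+\alpha)\nabla p\cdot\nabla w+w^2$, the smooth solutions of Theorem \ref{T:1} obey the Aronson-B\'enilan inequality \cite{AB79}
\begin{equation}\label{AB}
\Delta p\geq-1/t.
\end{equation}
Thus $(tp)_t\geq\alpha|\nabla(tp)|^2$ for $t\leq1$. Integration along a segment gives the familiar Harnack inequality
\begin{equation}\label{HA}
tp(t,x)\leq t'p(t',x')+\frac{|x-x'|^2}{4\alpha(t'-t)}\qquad\text{for $0<t<t'\leq1$ and $x,x'\in\R^d$.}
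\end{equation}

By a \emph{pressure} on a cylinder $Q=(t_0,t_1]\times B$ we mean a continuous function $p\geq0$ on $Q$ such that, in the interior of $Q$, the function $u=p^\alpha$ has $\nabla u^m\in L_{2,\rm loc}$ and solves \eqref{PME} in the sense of distributions.

\begin{thm}[Local theory]\label{T:2}
Let $p\leq\Lambda$ be a pressure on a bounded cylinder $Q$, and let $Q_0\subset Q$ be compact.
\begin{itemize}
\item[(a)] The function $p$ is H\"older continuous on $Q_0$, with exponent and constant depending only on $m,d,\Lambda,Q,Q_0$. Locally uniform limits of pressures are pressures.
\item[(b)] The function $p$ is smooth where it is positive. If $p\geq1/\Lambda$ in $Q$, each derivative of $p$ is bounded on $Q_0$ in terms of its order and $m,d,\Lambda,Q,Q_0$.
\item[(c)] On any cylinder whose closure lies in the interior of $Q$, $p$ is a locally uniform limit of smooth positive pressures bounded by $\Lambda+1$.
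\end{itemize}
\end{thm}

The estimate in (a) is due to DiBenedetto and Friedman \cite{DF85}, and the stability under limits can be found in \cite[Section 4]{KLL16}. Part (b) follows from (a) and Schauder theory \cite{LSU68}, and (c) follows from (a) and \cite[Lemma 3.2]{KLL16}.

We shall need a specific H\"older exponent.
The first case of the next proof is a local form of the weighted Bernstein estimate of Aronson and B\'enilan, see \cite{Ar69,DS23}.
The second one is in the spirit of the integral gradient bounds in \cite{AlB20,DP21}.

\begin{lemma}[An explicit H\"older exponent]\label{L:H}
Assume that $0<\gamma<1-(d-1)/(2\alpha)$. If $p\leq\Lambda$ is a pressure on $(-3,0]\times B_5$, then
\[
|p(0,x)-p(0,y)|\leq C|x-y|^\gamma\qquad\text{for $x,y\in\ov B_2$,}
\]
where $C$ depends only on $m,d,\gamma,\Lambda$.
\end{lemma}

\begin{proof}
By continuity it suffices to prove the bound, with a uniform constant, at the times $t\in(-1,0)$.
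By Theorem \ref{T:2}(c) and a translation in time, we may thus assume that $p$ is smooth and positive on $[-1,0]\times\ov B_4$.
Fix a smooth function $0\leq\zeta\leq1$ with compact support in $(-1,0]\times B_4$ and with $\zeta=1$ on $\{0\}\times\ov B_2$.
Put $g:=|\nabla p|$ and, where $g>0$, put $\nu:=\nabla p/g$ and $N:=\nu\cdot D^2p\,\nu$. Note that $\nabla g=D^2p\,\nu$.

\emph{Case 1: $\alpha>d-1$.} Then $\alpha^2>d-1$. At $\theta=(d-1)/(2\alpha)$ the polynomial
\[
\mu(\theta):=\theta^2-\alpha\theta+(d-1)/4
\]
is non-positive and has negative derivative. We can therefore fix a slightly larger $\theta$ with $\mu(\theta)<0$ and $\gamma<1-\theta$.

Let $\kL:=\p_t-p\Delta-2\alpha\nabla p\cdot\nabla$ and $Y:=g^2/p$, and let $H$ be the restriction of the quadratic form $D^2p$ to $\nu^\perp$.
From \eqref{PE} we get $\kL\log p=(1-\alpha)Y$ and $\kL(g^2/2)=g^2\Delta p-p|D^2p|^2$. Hence
\begin{align*}
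\kL\log g&=\Delta p+\frac{2|\nabla g|^2-|D^2p|^2}{Y}=N+\tr H+\frac{N^2-|H|^2}{Y}\\
&\leq N+\frac{N^2}{Y}+\frac{d-1}4Y.
\end{align*}
At a positive maximum of $\zeta p^\theta g$ we have $N=-\theta Y-b$, where $b:=\nabla p\cdot\nabla\zeta/\zeta$ satisfies $|b|\leq CY^{1/2}/\zeta$. At that point
\begin{align*}
0\leq\kL\log(\zeta p^\theta g)&\leq\mu(\theta)Y+(2\theta-1)b+b^2/Y+\kL\log\zeta\\
&\leq\mu(\theta)Y+CY^{1/2}\zeta^{-1}+C\zeta^{-2}.
\end{align*}
Thus $\zeta^2Y\leq C$ there, and the maximum of $\zeta p^\theta g=p^{\theta+1/2}\zeta Y^{1/2}$ is at most $C$.
This is a Lipschitz bound for $p(0)^{1+\theta}$ on $\ov B_2$, and the claim follows from $\gamma<1/(1+\theta)$.

\emph{Case 2: $\alpha\leq d-1$.} Let $q:=2\alpha+2$. Then $d/q\leq(d-1)/(2\alpha)<1-\gamma$, so by Morrey's inequality it suffices to bound $g(0)$ in $L_q(B_2)$.
With $\omega:=pg^{q-2}$ and $Z:=\nabla p\cdot\nabla\Delta p$ we compute
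\begin{align*}
\p_t(g^q/q)&=g^q\Delta p+(q-2)g^qN+\omega Z,\\
\dv(g^q\nabla p)&=g^q\Delta p+qg^qN,\\
\dv(\omega D^2p\nabla p)&=g^qN+\omega\big(Z+|D^2p|^2+(q-2)|\nabla g|^2\big),\\
\dv(\omega\Delta p\nabla p)&=g^q\Delta p+\omega\big(Z+(\Delta p)^2+(q-2)N\Delta p\big).
\end{align*}
Since $q>2$, the three vector fields are $C^1$, and the left-hand sides vanish where $g=0$. Define
\[
X:=\frac{q-2}{q+1}\big(g^q\nabla p+\omega D^2p\nabla p\big)+\frac{3}{q+1}\,\omega\Delta p\nabla p.
\]
Then $(q+1)\big(\dv X-\p_t(g^q/q)\big)$ equals
\[
\omega\big((q-2)|D^2p|^2+(q-2)^2|\nabla g|^2+3(q-2)N\Delta p+3(\Delta p)^2\big).
\]
The last three terms have a non-negative sum, because $|\nabla g|\geq|N|$ and $a^2+3ab+3b^2\geq0$ for all $a,b\in\R$. Consequently,
\begin{equation}\label{LY}
\p_t(g^q/q)+\frac{q-2}{q+1}\,\omega|D^2p|^2\leq\dv X.
\end{equation}
Set $I:=\int(\zeta g)^{q+2}\,dx$ and $D:=\int\zeta^{q+2}\omega|D^2p|^2\,dx$. An integration by parts and H\"older's inequality give
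\[
I=-\int p\dv(\zeta^{q+2}g^q\nabla p)\,dx\leq C(ID)^{1/2}+CI^{\frac{q+1}{q+2}},
\]
whence $I\leq C(1+D)$. Testing \eqref{LY} with $\zeta^{q+2}$, we find
\begin{align*}
\frac1q\frac{d}{dt}\int\zeta^{q+2}g^q\,dx+\frac{q-2}{q+1}D&\leq C\int\zeta^{q+1}\big(g^q+g^{q+1}+pg^{q-1}|D^2p|\big)\,dx\\
&\leq C\big(1+I^{\frac{q+1}{q+2}}+D^{\frac12}I^{\frac{q}{2q+4}}\big)\leq C(1+D)^{\frac{q+1}{q+2}}.
\end{align*}
By Young's inequality the time derivative is at most $C$, and integration over $[-1,0]$ finishes the proof.
\end{proof}

We now introduce the solutions that arise as blow-up limits.
Fix $A\in(1,2)$. Let $\kA_d$ be the set of pressures on $(-\infty,0]\times\R^d$ such that
\begin{equation}\label{AN}
p(0,x)\leq(1+|x|)^A\qquad\text{and}\qquad p(t,x)\leq p(t',x')+\frac{|x-x'|^2}{4\alpha(t'-t)}
\end{equation}
for all $t<t'\leq0$ and $x,x'\in\R^d$.
These functions are non-decreasing in time. By Theorem \ref{T:2}(a), the set $\kA_d$ is compact for locally uniform convergence.
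To describe the vacuum sets we pass to a time integral of Baiocchi type and prove that it is convex, as one does for the obstacle and Stefan problems \cite{Ca77}.

\begin{lemma}[The vacuum set of an ancient solution]\label{L:C}
Let $p\in\kA_d$. Then $K:=\{x\in\R^d:p(0,x)=0\}$ is convex. If $K$ contains a line, then $p$ is invariant under the translations along this line.
\end{lemma}

\begin{proof}
We only use the second inequality in \eqref{AN}, so we may assume that $0\in K$. Then
\begin{equation}\label{PZ}
p\leq\frac{z}{4\alpha}\quad\text{for $t<0$},\qquad\text{where }z:=\frac{|x|^2}{|t|}.
\end{equation}

\emph{Step 1: the potential.} As $u^m=p^{1+\alpha}$, the function
\[
\Phi(t,x):=\frac1m\int_{-\infty}^tu^m(\tau,x)\,d\tau
\]
is continuous on $(-\infty,0]\times\R^d$, and $\Phi\leq C|x|^2z^\alpha$. It has the same zeros as $p$, since $p$ is non-decreasing in time.
By \eqref{PZ}, $u(\tau)\to0$ locally uniformly as $\tau\to-\infty$, so that $\Delta\Phi(t)=u(t)$.

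For $R,T>0$, the pressure $TR^{-2}p(Tt,Rx)$ also satisfies \eqref{PZ}, and its potential is $T^\alpha R^{-2-2\alpha}\Phi(Tt,Rx)$.
Theorem \ref{T:2}(a) and the elliptic Schauder estimate bound this potential in $C^2(\ov B_1)$ at $t=-1$, uniformly in $R$ and $T$.
Hence $\Phi(t)\in C^2(\R^d)$ and $|D^2\Phi|\leq Cz^\alpha$ for $t<0$.

Fix $h\in\R^d$, and put
\[
\phi(t,x):=2\Phi(t,x)-\Phi(t,x+h)-\Phi(t,x-h),\qquad\kP:=\p_t-p\Delta.
\]
The equation $\Phi_t=(\Delta\Phi)^m/m$, the convexity of $u\mapsto u^m$, and the bound on $D^2\Phi$ yield
\begin{equation}\label{SUB}
\kP\phi\leq0\qquad\text{and}\qquad\phi\leq C_h(z+|t|^{-1})^\alpha\qquad\text{for $t<0$.}
\end{equation}

\emph{Step 2: a barrier.} We work in $\{p>0,\ t<0\}$, where $p$ is smooth and $z>0$. There $\kP p=\alpha|\nabla p|^2$, $\kP z=(z-2dp)/|t|$, and $|\nabla z|^2=4z/|t|$. For $a,b\in\R$ it follows that
\[
\frac{\kP(p^az^b)}{p^az^b}=a(\alpha+1-a)\frac{|\nabla p|^2}{p}-2ab\frac{\nabla p\cdot\nabla z}{z}+\frac b{|t|}\Big(1-(2d+4b-4)\frac pz\Big).
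\]
Let $\beta:=\alpha+1/2$ and $G:=p^{\beta+d}z^{-d}$. We claim that
\begin{align*}
\kP p^\beta&=\frac\beta2p^{\beta-1}|\nabla p|^2,\\
\kP z^\beta&\geq\frac{\beta z^\beta}{2|t|}-\frac{CG}{|t|},\\
-\kP G&\geq\frac{G}{2|t|}-Cp^{\beta-1}|\nabla p|^2.
\end{align*}
The first line is immediate. The second one follows from $p/z\leq\e+C_\e(p/z)^{\beta+d}$ with $\e$ small.
For the third one we discard non-negative terms and use Young's inequality:
\[
-\frac{\kP G}{G}\geq\frac d{|t|}-\frac{C|\nabla p|}{(z|t|)^{1/2}}\geq\frac1{2|t|}-\frac{C|\nabla p|^2}{z}.
\]
It remains to note that $G/z\leq Cp^{\beta-1}$ by \eqref{PZ}.

We also have $G\leq Cp^\beta\leq Cz^\beta$. If first $\ell_1$ and then $\ell_2$ are chosen large, the function $F:=z^\beta-\ell_1G+\ell_2p^\beta$ therefore satisfies
\[
z^\beta\leq F\leq Cz^\beta\qquad\text{and}\qquad\kP F\geq\frac{\beta z^\beta}{2|t|}.
\]
Let $\Psi:=|t|^\kappa F$ with a small $\kappa>0$. Setting $G=0$ where $p=0$, we obtain a continuous function on $\{t<0\}$ with
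\begin{equation}\label{SUP}
\Psi\geq|t|^\kappa z^\beta\quad\text{everywhere},\qquad\kP\Psi>0\quad\text{where $p>0$.}
\end{equation}

\emph{Step 3: comparison.} Fix $t_0<0$ and $\e>0$, and consider the closed set $\Sigma:=\{t\leq t_0,\ \phi-\e\Psi\geq\e\}$. On $\Sigma$ we have
\[
\e+\e|t|^\kappa z^\beta\leq C_h(z+|t|^{-1})^\alpha.
\]
Since $\beta>\alpha$, this bounds $z$ from above. For large $|t|$ it also bounds $z$ away from zero, and so it bounds $|t|$. Thus $\Sigma$ is compact.
If $\Sigma$ were not empty, $\phi-\e\Psi$ would attain its maximum over $\{t\leq t_0\}$ at a point of $\Sigma$.
At that point $\phi>0$, hence $\Phi>0$ and $p>0$, and $\kP(\phi-\e\Psi)\geq0$. This contradicts \eqref{SUB} and \eqref{SUP}.

Letting $\e\to0$ and $t_0\to0$, we obtain $\phi\leq0$ for every $h$. Therefore $\Phi(t)$ is convex for each $t\leq0$, and so is the set $K=\{\Phi(0)=0\}$.
If $K$ contains a line, each of the convex functions $\Phi(t)$ vanishes on it, and is therefore constant on all parallel lines. The same is then true for $u(t)=\Delta\Phi(t)$.
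\end{proof}

\section{Degenerate points and Sobolev estimates}\label{Sec:3}

Let $f:\R^d\to[0,\infty)$ be continuous, with $f(x)=O(|x|^A)$ at infinity. We measure its size at scale $r>0$ by Peetre's maximal function \cite{Pe75}
\[
M_rf(x):=\sup_{y\in\R^d}\frac{f(y)}{(1+|x-y|/r)^A}.
\]
It is non-decreasing in $r$, and
\begin{equation}\label{M1}
f(y)\leq M_rf(y)\leq(1+|x-y|/r)^AM_rf(x)\qquad\text{for all $x,y\in\R^d$.}
\end{equation}
For $\delta\geq0$ we define the set of degenerate points and its weighted count by
\begin{align*}
D_\delta(f,r)&:=\{x\in\ov B_1\,:\,f(x)\leq\delta M_rf(x)\},\\
J_\delta(f,r)&:=\sup\Big\{r^d\sum_{x\in E}M_rf(x)^{2\alpha}\,:\,\text{$E\subset D_\delta(f,r)$ is $r$-separated}\Big\}.
\end{align*}
The set $D_\delta(f,r)$ grows with $r$. For $r\leq1$, an $r$-separated subset of $\ov B_1$ has at most $(3/r)^d$ elements, so that
\begin{equation}\label{J1}
J_\delta(f,r)\leq CM_1f(0)^{2\alpha}.
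\end{equation}
If $f\not\equiv0$, we put $f_{x,r}(y):=f(x+ry)/M_rf(x)$. Then
\begin{equation}\label{M2}
M_\rho f_{x,r}(y)=\frac{M_{\rho r}f(x+ry)}{M_rf(x)},\qquad\text{and in particular }M_1f_{x,r}(0)=1.
\end{equation}
The first two lemmas of this section do not involve the equation.

\begin{lemma}[Passing to the limit]\label{L:U}
Assume that $M_1f_n(0)\leq1$, that $f_n\to f$ locally uniformly, and that $0\leq\delta_n\to0$. Then, for each $\rho\in(0,1)$,
\[
\limsup_{n\to\infty}J_{\delta_n}(f_n,\rho)\leq J_0(f,\rho)+3^d\rho^{2\alpha A}.
\]
\end{lemma}

\begin{proof}
Let $E_n\subset D_{\delta_n}(f_n,\rho)$ be $\rho$-separated. After passing to a subsequence, these sets have the same number of elements and converge to a $\rho$-separated set $E\subset\ov B_1$. Since $f_n\leq2^A\delta_n$ on $E_n$, we have $f=0$ on $E$.
For $x_n\in E_n$ with $x_n\to x$,
\[
\frac{f_n(y)}{(1+|x_n-y|/\rho)^A}\leq\Big(\frac{1+|y|}{1+|x_n-y|/\rho}\Big)^A,
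\]
and the right-hand side tends to $\rho^A$ as $|y|\to\infty$, uniformly in $n$.
Hence $\limsup_nM_\rho f_n(x_n)\leq\max\{M_\rho f(x),\rho^A\}$. We raise this to the power $2\alpha$ and sum over $E$.
\end{proof}

\begin{lemma}[Iteration over scales]\label{L:I}
Let $\sigma,\Lambda>0$, $\delta\geq0$, $\rho\in(0,1)$, and $r_0\in(0,1]$, and assume that $0<M_1f(0)\leq\Lambda$.
Call a point $x\in D_\delta(f,r)$ \emph{$r$-exceptional} if $J_\delta(f_{x,r},\rho)>\rho^\sigma/2$.
Suppose that
\begin{equation}\label{EX}
r^d\sum_{x\in E}M_rf(x)^{2\alpha}\leq\Lambda r^\sigma
\end{equation}
for all $r\leq r_0$ and all $r$-separated sets $E$ of $r$-exceptional points.
Then $J_\delta(f,r)\leq Cr^\sigma$ for all $r\in(0,1]$, with $C$ independent of $f$.
\end{lemma}

\begin{proof}
Let $r\leq r_0$, let $E\subset D_\delta(f,\rho r)$ be $\rho r$-separated, and let $E'$ be a maximal $r$-separated subset of $E$.
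Then $E'\subset D_\delta(f,r)$, and the balls $B_r(x)$, $x\in E'$, cover $E$. By \eqref{M2},
\[
(\rho r)^d\sum_{y\in E}M_{\rho r}f(y)^{2\alpha}\leq r^d\sum_{x\in E'}M_rf(x)^{2\alpha}J_\delta(f_{x,r},\rho).
\]
We apply \eqref{J1} and \eqref{EX} to the exceptional points of $E'$, and obtain
\[
J_\delta(f,\rho r)\leq\tfrac12\rho^\sigma J_\delta(f,r)+Cr^\sigma.
\]
The function $j(r):=r^{-\sigma}J_\delta(f,r)$ thus satisfies $j(\rho r)\leq j(r)/2+C$ for $r\leq r_0$. It is bounded on $[\rho r_0,1]$ by \eqref{J1}, and therefore on $(0,1]$.
\end{proof}

We set
\[
\sigma_A:=\min\{2\alpha A,\ 2\alpha+1\}.
\]
The following estimate is the central step. It uses the classical fact that a sufficiently large finite subset of $\R^d$ determines an angle close to $\pi$, cf. \cite{EF83}.

\begin{lemma}[The count for ancient solutions]\label{L:A}
Let $0<\sigma<\sigma_A$. There is $C>0$ such that
\[
J_0(p(0),r)\leq Cr^\sigma\qquad\text{for all $p\in\kA_d$ and $r\in(0,1]$.}
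\]
\end{lemma}

\begin{proof}
We argue by induction on $d$: if $d\geq2$, we assume the lemma in dimension $d-1$ for all admissible $\sigma$. We write $f:=p(0)$ and $K:=\{f=0\}$.

\emph{Step 1: $K$ contains a line.} If $d=1$, then $f=0$.
If $d\geq2$, then by Lemma \ref{L:C} we have, after a rotation, $p(t,x',x_d)=\tilde p(t,x')$ with $\tilde p\in\kA_{d-1}$. Moreover, $M_rf(x',x_d)=M_r\tilde f(x')$ for $\tilde f:=\tilde p(0)$.
Given an $r$-separated set $E\subset D_0(f,r)$, choose a maximal $r$-separated subset $E'$ of its projection to $\R^{d-1}$.
For each $x'\in E'$, at most $C/r$ points of $E$ project to within distance $r$ of $x'$.
Together with \eqref{M1}, this gives $J_0(f,r)\leq CJ_0(\tilde f,r)$.

In both cases $J_0(f,r)\leq Cr^{\sigma'}$ for a fixed $\sigma'\in(\sigma,\sigma_A)$. We can thus choose $\rho\in(0,1)$ such that
\begin{equation}\label{RHO}
J_0(f,\rho)+3^d\rho^{2\alpha A}<\rho^\sigma/2
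\end{equation}
for all $p\in\kA_d$ for which $K$ contains a line.

\emph{Step 2: $K$ almost contains a line.} We claim that there is $L\geq1$ with the following property. If $p\in\kA_d$ and $K$ contains $0$, $Le$, and $-Le'$, where $e,e'$ are unit vectors with $|e-e'|\leq1/L$, then $J_0(f,\rho)\leq\rho^\sigma/2$.

Otherwise there is a counterexample $(p_n,e_n,e_n')$ for each $L=n$. Along a subsequence, $p_n\to p\in\kA_d$, while $e_n$ and $e_n'$ converge to the same vector $e$.
By Lemma \ref{L:C}, $p_n(0)$ vanishes on the segments $[0,ne_n]$ and $[0,-ne_n']$. Hence $p(0)$ vanishes on $\R e$, and Lemma \ref{L:U} contradicts \eqref{RHO}.

\emph{Step 3: the number of exceptional points.} Now let $p\in\kA_d$ be arbitrary, with $f\not\equiv0$. We use the terminology of Lemma \ref{L:I} with $\delta=0$ and $r_0=1$.
Partition the unit sphere into finitely many sets of diameter at most $1/L$.
Given $Lr$-separated points $x_1,\dots,x_n\in K$, color each pair $i<j$ by the set that contains $(x_j-x_i)/|x_j-x_i|$.
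By Ramsey's theorem there is $n_0=n_0(d,L)$ such that, if $n\geq n_0$, two pairs $i<j$ and $j<k$ have the same color.
As $K$ is convex, it then contains $x_j+Lre$ and $x_j-Lre'$ for some unit vectors with $|e-e'|\leq1/L$.
By \eqref{SC} and \eqref{M2}, $f_{x_j,r}$ is the value at $t=0$ of an element of $\kA_d$. Step 2 shows that $x_j$ is not $r$-exceptional.

An $Lr$-separated set of $r$-exceptional points thus has fewer than $n_0$ elements. It follows that an $r$-separated set of such points has at most $n_0(3L)^d$ elements.

\emph{Step 4: their weight.} In order to verify \eqref{EX}, it remains to show that
\begin{equation}\label{WE}
r^dM_rf(x)^{2\alpha}\leq Cr^\sigma\qquad\text{for $x\in K\cap\ov B_1$ and $r\leq1$.}
\end{equation}
If $\sigma\leq d$, this follows from $M_rf(x)\leq2^A$. If $\sigma>d$, put $\gamma:=(\sigma-d)/(2\alpha)$.
The condition $\sigma<2\alpha+1$ says precisely that $\gamma<1-(d-1)/(2\alpha)$.
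Lemma \ref{L:H} gives $f(y)\leq C|x-y|^\gamma$ for $|x-y|\leq1$, while $f(y)\leq C|x-y|^A$ for $|x-y|\geq1$ by \eqref{AN}.
As $\gamma<A$, we conclude that $M_rf(x)\leq Cr^\gamma$, which is \eqref{WE}. Lemma \ref{L:I} now completes the proof.
\end{proof}

We return to the periodic problem. Let $u_0\in\V$ satisfy $[u_0]\leq1$, and write $u:=u(\cdot;u_0)$, $p:=u^{m-1}$, and $f:=p(1)$.
By \eqref{AB}, the function $f+|\cdot-x|^2/(2d)$ is subharmonic for each $x$. The mean value inequality for positive powers of non-negative subharmonic functions \cite[Theorem 9.20]{GT01} gives
\begin{equation}\label{LI}
f(x)^\alpha\leq C\int_{B_1(x)}(f+1)^\alpha\,dy\leq C.
\end{equation}
For $x\in\R^d$ and $0<r\leq r_1:=2^{-1/(2-A)}$ we define
\[
\lambda_r(x):=\max\{M_rf(x),r^A\},\qquad\kappa:=\frac{r^2}{\lambda_r(x)},\qquad p_{x,r}(t,y):=\frac{p(1+\kappa t,x+ry)}{\lambda_r(x)}.
\]
Then $\kappa\leq r^{2-A}\leq1/2$, and $p_{x,r}$ is a pressure with $p_{x,r}(0,y)\leq(1+|y|)^A$. The inequality \eqref{HA} becomes
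\begin{equation}\label{RS1}
(1+\kappa t)p_{x,r}(t,y)\leq(1+\kappa t')p_{x,r}(t',y')+\frac{|y-y'|^2}{4\alpha(t'-t)}
\end{equation}
for $-1/\kappa<t<t'\leq0$. In particular,
\begin{equation}\label{RS2}
p_{x,r}(t,y)\leq2(1+|y|)^A\qquad\text{for $-1/(2\kappa)\leq t\leq0$.}
\end{equation}

\begin{lemma}[The count for periodic solutions]\label{L:P}
Let $0<\sigma<\sigma_A$. There are $\delta,C>0$ such that, for all $u_0\in\V$ with $[u_0]\leq1$,
\[
J_\delta(f,r)\leq Cr^\sigma\qquad\text{for all $r\in(0,1]$.}
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:A}, applied with an exponent in $(\sigma,\sigma_A)$, there is $\rho\in(0,1)$ such that
\begin{equation}\label{RHO2}
J_0(\tilde p(0),\rho)+3^d\rho^{2\alpha A}<\rho^\sigma/2\qquad\text{for all $\tilde p\in\kA_d$.}
\end{equation}
We claim that there are $\delta>0$ and $r_0\in(0,r_1]$, independent of $u_0$, such that
\[
J_\delta(f_{x,r},\rho)\leq\rho^\sigma/2\qquad\text{whenever $r\leq r_0$ and $M_rf(x)\geq r^A$.}
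\]
If not, there is a sequence of counterexamples along which $\delta$ and $r$, and hence $\kappa$, tend to zero. For each of them $f_{x,r}=p_{x,r}(0)$.
By \eqref{RS2} and Theorem \ref{T:2}(a), a subsequence of the pressures $p_{x,r}$ converges locally uniformly on $(-\infty,0]\times\R^d$. The limit belongs to $\kA_d$ by \eqref{RS1}, so Lemma \ref{L:U} contradicts \eqref{RHO2}.

Consequently, for $r\leq r_0$ each $r$-exceptional point satisfies $M_rf(x)<r^A$. The left-hand side of \eqref{EX} is then at most $3^dr^{2\alpha A}\leq3^dr^\sigma$. In view of \eqref{LI}, Lemma \ref{L:I} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:R}]
We may assume that $0<s<s_*$. Replacing $u$ by the solution $\tau\mapsto t^\alpha u(t\tau)$, we may also assume that $t=1$.

\emph{Step 1: $[u_0]\leq1$.} Choose $A\in(1,2)$ and $\sigma$ with $2s<\sigma<\sigma_A$, and an integer $k>\sigma/2$. With $\delta$ from Lemma \ref{L:P}, let
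\[
G_r:=\{x\in\ov B_1\,:\,f(x)\leq\delta\lambda_r(x)\},\qquad 0<r\leq r_1.
\]
These sets grow with $r$. A point $x\in G_r$ either satisfies $\lambda_r(x)=r^A$ or lies in $D_\delta(f,r)$.
We cover $D_\delta(f,r)$ by the balls of radius $r$ around a maximal $r$-separated subset, and use \eqref{M1} to obtain
\begin{equation}\label{GR}
\int_{G_r}\lambda_r^{2\alpha}\,dx\leq Cr^{2\alpha A}+CJ_\delta(f,r)\leq Cr^\sigma.
\end{equation}

If $x\in\ov B_1\setminus G_r$, then $p_{x,r}(0,0)>\delta$. By \eqref{RS2} and Theorem \ref{T:2}(a), there is a constant $c_0\in(0,1/4)$ such that $p_{x,r}\geq\delta/2$ on $(-2c_0,0]\times B_{2c_0}$. Theorem \ref{T:2}(b) then gives
\begin{equation}\label{SM}
|D^ku(1)|\leq C\lambda_r(x)^\alpha r^{-k}\qquad\text{on $\ov B_{c_0r}(x)$.}
\end{equation}

Put $r_j:=2^{1-j}r_1$. Given $h$ with $0<k|h|\leq c_0r_1$, choose $n\geq1$ with $c_0r_{n+1}<k|h|\leq c_0r_n$. From \eqref{M1}, \eqref{LI}, and \eqref{SM} we infer that
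\[
|\Delta_h^ku(1)|\leq C\begin{cases}
\lambda_{r_n}^\alpha&\text{on $G_{r_n}$,}\\
(|h|/r_j)^k\lambda_{r_{j-1}}^\alpha&\text{on $G_{r_{j-1}}\setminus G_{r_j}$, $2\leq j\leq n$,}\\
|h|^k&\text{on $\ov B_1\setminus G_{r_1}$.}
\end{cases}
\]
Hence, by \eqref{GR} and $2k>\sigma$,
\[
\int_{B_1}|\Delta_h^ku(1)|^2\,dx\leq Cr_n^\sigma+C|h|^{2k}\sum_{j=1}^nr_j^{\sigma-2k}\leq C|h|^\sigma.
\]
The same bound holds for all translates of $u$, and therefore on $\T^d$. Since $\sigma>2s$, the relations \eqref{DIFF} and \eqref{LI} give $\|u(1)\|_{H^s}\leq C$. This proves \eqref{REG} when $[u_0]\leq1$.

\emph{Step 2: $a:=[u_0]>1$.} The solution $v(\tau):=a^{-1}u(a^{1-m}\tau)$ has mean value $1$. Fix $s'\in(s,s_*)$. Step 1, applied to the data $v(\tau-1)$, shows that $\|v(\tau)\|_{H^{s'}}\leq C$ for $\tau\geq1$. Moreover,
\[
\frac12\frac d{d\tau}\|(-\Delta)^{-1/2}(v-1)\|_{L_2}^2=-\frac1m\int_{\T^d}(v^m-1)(v-1)\,dx\leq-\frac1m\|v-1\|_{L_2}^2.
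\]
Thus $\|v(\tau)-1\|_{H^{-1}}\leq Ce^{-\tau/m}$ for $\tau\geq1$, and interpolation gives $\|v(\tau)-1\|_{H^s}\leq Ce^{-2c\tau}$. At $\tau=a^{m-1}$ we arrive at
\[
\|u(1)-a\|_{H^s}\leq Ca\exp(-2ca^{m-1})\leq C\exp(-ca^{m-1}).\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{Sec:4}

It suffices to establish (i)-(iii). Indeed, (i) gives uniform continuity for $s<s_*$. Every $s\geq s_*$ is covered by (ii) or by (iii), where in the latter case one compares $u_n$ with the constant solution $1/n$.

\begin{proof}[Proof of Theorem \ref{MT}(i)]
The constants may now depend on $t$.
Let $\eta:=\|u_0-v_0\|_{H^s}>0$, and assume that $a:=[u_0]\geq b:=[v_0]$. Then $a-b\leq C\eta$, so it suffices to estimate
\[
w:=u(t;u_0)-u(t;v_0)-(a-b).
\]
Fix $s'\in(s,s_*)$. Theorem \ref{T:R} gives
\begin{equation}\label{HI}
\|w\|_{H^{s'}}\leq C\exp(-cb^{m-1}),
\end{equation}
which settles the case $\eta\geq1$.

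Let $\eta<1$. The function $\hat v_0:=v_0+a-b\in\V$ has the same mass as $u_0$, and $\|u_0-\hat v_0\|_{H^s}\leq\eta$.
If $\varphi$ is $1$-Lipschitz on $\T^d$ and $\varphi(0)=0$, then mollifying $\varphi$ at a scale $\e\leq1$ yields
\[
\int_{\T^d}\varphi(u_0-\hat v_0)\,dx\leq Ca\e+C\e^{-|s|}\eta.
\]
We choose $\e:=\eta^{1/(1+|s|)}$, so that $W_1(u_0,\hat v_0)\leq C(1+b)\e$ by Kantorovich duality.
Densities of mean value $a$ satisfy $W_1^2\leq CaW_2^2$ and $W_2^2\leq CW_1$. Hence Theorem \ref{T:1} gives
\begin{align*}
W_1\big(u(t;u_0),u(t;\hat v_0)\big)&\leq C(1+b)\e^{1/2},\\
\|u(t;\hat v_0)-u(t;v_0)\|_{L_1}&\leq C\eta.
\end{align*}
Fix $\ell>\max\{d/2+1,-s\}$. Since $H^\ell(\T^d)\hookrightarrow C^1(\T^d)$, we obtain
\begin{equation}\label{LO}
\|w\|_{H^{-\ell}}\leq C(1+b)\eta^{1/(2+2|s|)}.
\end{equation}
We interpolate between \eqref{HI} and \eqref{LO}. The exponential factor absorbs the power of $1+b$, and we get $\|w\|_{H^s}\leq C\eta^\vartheta$ with
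\[
\vartheta=\frac{s'-s}{(s'+\ell)(2+2|s|)}.\qedhere
\]
\end{proof}

The idea behind (ii) is Matioc's \cite{Ma14}: the same oscillation is placed on two different small constants, so that it survives on one and is damped on the other. We use exact rescalings in place of his approximate solutions, which allows us to reach $s=2\alpha$.

\begin{proof}[Proof of Theorem \ref{MT}(ii)]
For $\e\in(0,1/2]$, write the solution on $\T$ with data $1+\e\cos y$ as $1+\e w^\e$. Then $|w^\e|\leq1$, $[w^\e]=0$, and
\[
w^\e_\tau=\big((1+\e w^\e)^{m-1}w^\e_y\big)_y,\qquad w^\e(0,y)=\cos y.
\]
This equation is uniformly parabolic, with constants independent of $\e$. By \cite{LSU68}, each derivative of $w^\e$ is bounded on $[0,\infty)\times\T$, uniformly in $\e$.
The energy identity and Poincar\'e's inequality give exponential decay in $L_2$, and by interpolation
\begin{equation}\label{DEC}
\|w^\e(\tau)\|_{H^s}\leq Ce^{-c\tau}\qquad\text{for all $\tau\geq0$ and $\e\in(0,1/2]$.}
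\end{equation}
Since $w^\e(\tau)$ is even, $w^\e_y$ vanishes at $y=0$ and $y=\pi$. The strong maximum principle shows that $w^\e_y<0$ for $0<y<\pi$. Consequently,
\begin{equation}\label{NZ}
\min_{\tau\in[0,T]}\|w^{1/2}(\tau)\|_{H^s}>0\qquad\text{for each $T>0$.}
\end{equation}

Given $\eta\in(0,1/2]$, set $a_n:=2\eta n^{-s}$, $b_n:=2\eta n^{-\alpha}$, and $\e_n:=n^{\alpha-s}/2$ for $n\geq1$. By scaling, the functions
\begin{align*}
u_n(\tau,x)&:=a_n+\eta n^{-s}w^{1/2}(a_n^{m-1}n^2\tau,nx_1),\\
v_n(\tau,x)&:=b_n+\eta n^{-s}w^{\e_n}(b_n^{m-1}n^2\tau,nx_1)
\end{align*}
are smooth positive solutions of \eqref{PME}, and $u_n(0)-v_n(0)=a_n-b_n\to0$.
For functions $w$ of mean value zero we have $\|w(nx_1)\|_{H^s(\T^d)}\simeq n^s\|w\|_{H^s(\T)}$, uniformly in $n$.
Thus \eqref{DEC} implies \eqref{A1} if $\eta$ is small enough.

Finally, $a_n^{m-1}n^2\leq1$ because $s\geq2\alpha$, whereas $b_n^{m-1}n^2=(2\eta)^{m-1}n$. Discarding the mean values, we find for $\tau\in[\delta,T]$ that
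\[
\|u_n(\tau)-v_n(\tau)\|_{H^s}\geq c\eta\min_{[0,T]}\|w^{1/2}\|_{H^s}-C\eta\exp\big(-c(2\eta)^{m-1}n\delta\big),
\]
and \eqref{A2} follows from \eqref{NZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}(iii)]
Let $U$ be the weak solution of \eqref{PME} on the real line whose initial value is $\exp(-1/(1-y^2))$ for $|y|<1$ and $0$ otherwise.
We recall the classical description of its interface, see \cite{CF79,Kn77} and \cite[Chapter 15]{Va07}.
The function $U$ is continuous, and $U(\tau)$ is positive exactly on a bounded interval $(-\xi(\tau),\xi(\tau))$, with $\xi$ non-decreasing.
There is a finite waiting time $\tau_*$ after which $\xi$ is $C^1$ and
\begin{equation}\label{DA}
\lim_{y\uparrow\xi(\tau)}\alpha\,\p_yU^{m-1}(\tau,y)=-\xi'(\tau)<0\qquad\text{for $\tau>\tau_*$.}
\end{equation}

Define
\[
z_n(\tau,x):=(n/\ell_n^2)^\alpha\,U(n\tau,\ell_nx_1)\qquad\text{for $0\leq\tau\leq n$ and $|x_1|\leq\pi$.}
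\]
Since $s<2\alpha+1/2$, we can choose $\ell_n\geq1$ so large that $\xi(n^2)<\pi\ell_n$ and
\[
\|z_n(0)\|_{H^s}\leq Cn^\alpha\ell_n^{s-2\alpha-1/2}\leq1/n.
\]
The periodic extension of $z_n$ is then a weak solution on $[0,n]\times\T^d$.

Let $\tau\in I_n:=[(\tau_*+1)/n,n]$, with $n$ large, and let $y_0:=\xi(n\tau)/\ell_n$.
As a function of $x_1$, $z_n(\tau)$ vanishes just to the right of $y_0$. Just to the left of $y_0$ it is at least $c_{n,\tau}(y_0-x_1)^\alpha$, by \eqref{DA}.
For an integer $k>s$ and small $h>0$ we have $|\Delta_h^kz_n(\tau)|=z_n(\tau)$ on $(y_0-h,y_0)$, and so
\[
\|\Delta_h^kz_n(\tau)\|_{L_2(\T)}^2\geq c_{n,\tau}'h^{2\alpha+1}.
\]
As $2s\geq2\alpha+1$, the integral in \eqref{DIFF}, taken with $d=1$, diverges. Thus $z_n(\tau)\notin H^s(\T^d)$ for every $\tau\in I_n$.

For $\e>0$, let $z_n^\e:=u(\cdot;z_n(0)+\e)$. By Theorem \ref{T:1}, $z_n^\e\to z_n$ in $C([0,n],L_1(\T^d))$ as $\e\to0$. It follows that
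\[
\lim_{\e\to0}\inf_{\tau\in I_n}\|z_n^\e(\tau)\|_{H^s}=\infty.
\]
Indeed, otherwise $z_n^{\e_j}(\tau_j)$ would be bounded in $H^s(\T^d)$ for some $\e_j\to0$ and $\tau_j\to\tau\in I_n$, and its limit $z_n(\tau)$ would belong to $H^s(\T^d)$.
We pick $\e_n\leq1/n$ for which the infimum is at least $n$, and set $u_n:=z_n^{\e_n}$.
Then $\|u_n(0)\|_{H^s}\leq C/n$, and \eqref{A3} holds because $[\delta,T]\subset I_n$ for all large $n$.
\end{proof}

\end{document}
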